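\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\evS}{\boldsymbol{\phi}}
\newcommand{\evU}{\boldsymbol{\psi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\mathbb{T}^B}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the equivalence between spectral and scattering
statistics of quantum graphs}
\author{Claude}
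\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berkolaiko and Winn proved that the level spacings of a quantum graph and the
eigenphase spacings of its scattering matrix have the same distribution in the
limit of equal bond lengths. We derive this from the continuity of zeros of
analytic functions, by showing that the two distributions are two values of one
continuous function of the lengths. We also give a short proof of their
identity for moments of observables.
\end{abstract}

\section{Introduction}

Quantum graphs are a standard testing ground for the conjectures of quantum
chaos \cite{KS99,GS06}. The conjectures concern the spectrum of a differential
operator, whereas most calculations are done with a finite unitary matrix.
Berkolaiko and Winn \cite{BW} justified the substitution with a theorem on level
spacings and a companion theorem on eigenvectors. This article gives simpler
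proofs of both.

Following Barra and Gaspard \cite{BG}, the earlier proofs regard the levels as
the times at which a linear flow on a torus crosses a hypersurface, and the
spacings as return times. The hypersurface is in general singular and may have
multiple components, and both features need attention.

For spacings the hypersurface can be dispensed with. We add up the contributions
of all levels in a window, with a weight that vanishes at its ends. The sum is
continuous on the whole torus, even where levels collide, and it is continuous
in the bond lengths. For a triangular window and equal lengths it is exactly the
eigenphase statistic. The theorem follows from these two observations.

Section~\ref{sec:two} fixes the notation, and Section~\ref{sec:results} states
the theorems and compares the proofs with earlier ones. The tools are prepared in
Section~\ref{sec:tools} and applied in Section~\ref{sec:appl}. The whole proof of
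the spacing theorem consists of Sections~\ref{sec:window} and~\ref{sec:spacings}.

\section{Two descriptions of the spectrum}\label{sec:two}

Consider a graph with $B$ bonds of positive lengths $\bL=(L_1,\dots,L_B)$. Write
$\bar L$, $L_{\min}$ and $L_{\max}$ for the mean, least and greatest length.
Scattering at the vertices is described by a constant unitary $2B\times2B$ matrix
$S_0$, about which nothing else is assumed. On the torus $\T=(\R/2\pi\Z)^B$, with
Haar probability measure $\rmd\x$, put
\[
  U(\x)=\diag(\rme^{\rmi x_1},\dots,\rme^{\rmi x_B},
              \rme^{\rmi x_1},\dots,\rme^{\rmi x_B})\,S_0 .
\]
With $\one=(1,\dots,1)$ we have
\begin{equation}\label{eq:shift}
  U(\x+\alpha\one)=\rme^{\rmi\alpha}U(\x).
\end{equation}

\subsection{The Laplace operator}
The \emph{levels} $\dots\le\lambda_0\le0<\lambda_1\le\lambda_2\le\cdots$ are the
solutions, repeated according to multiplicity, of
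\begin{equation}\label{eq:secular}
  \det[I-U(\lambda\bL)]=0 .
\end{equation}
When $S_0$ comes from vertex conditions for the Laplacian, such as the Kirchhoff
conditions, the numbers $\lambda_n^2$ with $n\ge1$ are its positive eigenvalues
\cite{KS99}.

\subsection{The scattering matrix}
The \emph{eigenphases} $\theta_1(\x),\dots,\theta_{2B}(\x)\in[0,2\pi)$ are the
arguments of the eigenvalues of $U(\x)$. They cut the circle into $2B$ arcs,
whose lengths $\sigma_1(\x),\dots,\sigma_{2B}(\x)$ are the \emph{eigenphase
spacings}. Multiple eigenvalues give arcs of length zero.

\section{Main results}\label{sec:results}

\subsection{Eigenvalue statistics}

Barra and Gaspard \cite{BG} expressed the level spacing distribution as an
integral over
\[
  \Sigma=\{\x\in\T:\det[I-U(\x)]=0\}.
\]
Berkolaiko and Winn made this rigorous and deduced the following result.

\begin{theorem}[{\cite[Theorem 3.1]{BW}}]\label{thm:spacings}
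Let $\bL$ be linearly independent over $\Q$. For every continuous $h$ the limits
\begin{align*}
  P_\lambda[h]&=\lim_{N\to\infty}\frac1N\sum_{n=1}^N
      h\bigl(\bar L(\lambda_n-\lambda_{n-1})\bigr),\\
  P_\theta[h]&=\lim_{\Lambda\to\infty}\frac1\Lambda\int_0^\Lambda
      \frac1{2B}\sum_{j=1}^{2B}h\bigl(\sigma_j(\lambda\bL)\bigr)\,\rmd\lambda
\end{align*}
exist, and they are bounded linear functionals of $h$. If $\bL\to\ell_0\one$,
$\ell_0>0$, through vectors linearly independent over $\Q$, then $P_\lambda[h]$
and $P_\theta[h]$ converge to the same limit.
\end{theorem}

The proof in \cite{BW} uses the velocities of analytic eigenphase branches,
Weyl's law, a family of auxiliary spectra, and the structure of $\Sigma$ as an
analytic set. The closest later work is by Alon and Vinzant \cite{AV}, who extend
the theorem to Lee--Yang polynomials and obtain much finer information on the
distribution. They too analyse the zero set in the torus and an ergodic system
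defined on it. The proof below needs none of these ingredients, and makes no
distinction between simple and multiple levels.

Its elementary parts do have precedents. Summing a compactly supported function
over zeros is a standard device in the theory of almost periodic functions
\cite{FR}. The facts in Lemma~\ref{lem:zeros} are known \cite{KuS,AV}, and
Berkolaiko \cite[Section 5]{B26} applies Hurwitz's theorem to determinants of the
same form in order to bound spacings from below. What we add is the use of the
window to interpolate between $P_\lambda$ and $P_\theta$.

\subsection{Eigenvector statistics}\label{sec:evec-results}

Choose, Borel measurably in $\x$, orthonormal eigenvectors $\evU_j(\x)$ of
$U(\x)$ with eigenphases $\theta_j(\x)$. Those with eigenvalue $1$ at the points
$\lambda_n\bL$ are denoted by $\evS_n$, one for each $n$. For a $2B\times2B$
matrix $A$, and with $L=\diag(\bL,\bL)$, put
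\begin{align*}
  A_n&=\langle\evS_n|A|\evS_n\rangle, &
  A_j(\x)&=\langle\evU_j(\x)|A|\evU_j(\x)\rangle,\\
  L(\lambda_n)&=\langle\evS_n|L|\evS_n\rangle, &
  w_j(\x)&=\langle\evU_j(\x)|L|\evU_j(\x)\rangle .
\end{align*}

If $U(\x)$ has simple spectrum for even one $\x$, the choice of eigenvectors is
arbitrary. Otherwise a convention is unavoidable. In
\cite[Sections 5.1 and 5.3]{BW} the eigenvectors are chosen continuously on the
smooth part of $\Sigma$ and carried to other points by \eqref{eq:shift}. We allow
any choice with the following property, which includes that one.
\begin{itemize}
\item[(R)] There is a closed null set $Z=Z+\R\one$ in $\T$ outside which the
basis, up to order and phases, is locally continuous in $\x$ and unchanged by
$\x\mapsto\x+\alpha\one$.
\end{itemize}
This places no restriction on the graph: Section~\ref{sec:bases} shows that (R)
is automatic in the first case and can always be arranged in the second.

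\begin{theorem}[{\cite[Theorem 3.4]{BW}}]\label{thm:moments}
Let $\bL$ be linearly independent over $\Q$. For $m=0,1,2,\dots$,
\[
  \lim_{N\to\infty}\frac1N\sum_{n=1}^N\frac{A_n^m}{L(\lambda_n)/\bar L}
  =\lim_{\Lambda\to\infty}\frac1\Lambda\int_0^\Lambda
     \frac1{2B}\sum_{j=1}^{2B}A_j(\lambda\bL)^m\,\rmd\lambda
  =\int_\T\frac1{2B}\sum_{j=1}^{2B}A_j(\x)^m\,\rmd\x .
\]
\end{theorem}

The last integral is the random matrix average $\mathbb E^D$ of \cite{BW}. The
proof works unchanged with any continuous function in place of the $m$-th power.

The measure behind this theorem is the Barra--Gaspard measure. Colin de
Verdi\`ere \cite{CdV} proved equidistribution with respect to it by treating the
smooth and singular parts of $\Sigma$ separately. Alon, Band and Berkolaiko
\cite[Theorem 4.10]{ABB} converted it into an integral over the torus. Both
papers concern Kirchhoff conditions. Proposition~\ref{prop:measure} obtains the
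equidistribution and the torus formula in one step, for any $S_0$. We keep the
eigenphase velocity formula of \cite{KS99} and the averaging over $\alpha$ of
\cite{BW}. The saving comes from counting levels with a smoothed delta function
of the eigenphases, as one does for the trace formula \cite{GS06}, so that no
geometry of $\Sigma$ is required.

\section{Main tools}\label{sec:tools}

\subsection{The torus flow and other standard facts}

Theorem~\ref{thm:spacings} rests on two textbook results.

\smallskip\noindent\emph{Kronecker--Weyl} \cite{Weyl}. If $\bL$ is linearly
independent over $\Q$ and $F$ is continuous on $\T$, then
\begin{equation}\label{eq:weyl}
  \lim_{\Lambda\to\infty}\frac1\Lambda\int_0^\Lambda F(\lambda\bL)\,\rmd\lambda
  =\int_\T F(\x)\,\rmd\x .
\end{equation}

\noindent\emph{Hurwitz} \cite[Chapter VII, \S2]{Conway}. Let entire functions
$f_k$ converge locally uniformly to $f$, which has no zero on $|t|=R$. Then for
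large $k$ the functions $f_k$ and $f$ have equally many zeros in $|t|<R$, and
these zeros of $f_k$ converge to those of $f$, with multiplicities.

\smallskip
For Theorem~\ref{thm:moments} we use two more.

\smallskip\noindent\emph{Rellich} \cite[Chapter II, Theorem 1.10 and
\S6.2]{Kato}. For a real analytic family of unitary matrices parametrised by
$\R$, the eigenvalues and an orthonormal eigenbasis can be chosen real analytic.

\smallskip\noindent\emph{The mapping theorem} \cite[Section 2]{Bill}. Let finite
measures $\mu_\Lambda$ on a compact metric space converge weakly to $\mu$. Then
$\int\Phi\,\rmd\mu_\Lambda\to\int\Phi\,\rmd\mu$ for every bounded Borel function
$\Phi$ that is continuous at $\mu$-almost every point. In particular
\eqref{eq:weyl} holds for bounded Borel $F$ continuous almost everywhere.

\subsection{Levels seen through a window}\label{sec:window}

Let $\mathcal D$ be the set of vectors in $(0,\infty)^B$ whose entries have mean
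$1$. For $\x\in\T$ and $\bl\in\mathcal D$ consider the entire function
\[
  f_{\x,\bl}(t)=\det[I-U(\x+t\bl)] .
\]

\begin{lemma}\label{lem:zeros}
The zeros of $f_{\x,\bl}$ are real, and a real interval free of zeros has length
at most $2\pi$.
\end{lemma}

\begin{proof}
The matrix $U(\x+t\bl)$ strictly shortens every non-zero vector if
$\operatorname{Im}t>0$, and strictly lengthens it if $\operatorname{Im}t<0$. In
neither case is $1$ an eigenvalue.

On a real interval free of zeros, the eigenphases of $U(\x+t\bl)$ stay in
$(0,2\pi)$. Their sum $s(t)$ is therefore continuous and lies in $(0,4\pi B)$.
Since $\rme^{\rmi s(t)}=\det U(\x+t\bl)=\rme^{2\rmi Bt}\det U(\x)$, the function
$s$ is affine with slope $2B$. The bound follows.
\end{proof}

List the zeros with multiplicity as a non-decreasing sequence $(t_n)_{n\in\Z}$,
so that $0\le t_n-t_{n-1}\le2\pi$. The triangular window
$\chi(t)=\max\{0,1-|t|/(2\pi)\}$ satisfies
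\begin{equation}\label{eq:chi}
  \sum_{k\in\Z}\chi(t+2\pi k)=1,\qquad \int_\R\chi(t)\,\rmd t=2\pi .
\end{equation}
For continuous $h$ define
\[
  F_h(\x,\bl)=\sum_{n\in\Z}\chi(t_n)\,h(t_n-t_{n-1}).
\]
The sum is finite and does not depend on where the numbering starts. For
$h\equiv1$ we have
\begin{equation}\label{eq:count}
  F_1(\x,\bl)\ge\tfrac12\,\#\{n:|t_n|\le\pi\}\ge\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:window}
The function $F_h$ is continuous on $\T\times\mathcal D$, and
\begin{equation}\label{eq:equal}
  F_h(\x,\one)=\sum_{j=1}^{2B}h\bigl(\sigma_j(\x)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Given $(\x_0,\bl_0)$, choose $R>4\pi$ with $f_{\x_0,\bl_0}(\pm R)\ne0$. By
Hurwitz's theorem, near $(\x_0,\bl_0)$ the zeros $s_1\le\dots\le s_K$ of
$f_{\x,\bl}$ in $(-R,R)$ are constant in number and vary continuously. By
Lemma~\ref{lem:zeros}, $s_1\le-R+2\pi<-2\pi$, so $\chi(s_1)=0$. Hence
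$F_h=\sum_{i=2}^K\chi(s_i)h(s_i-s_{i-1})$, which is continuous.

By \eqref{eq:shift}, $f_{\x,\one}(t)=\prod_j(1-\rme^{\rmi(t+\theta_j(\x))})$,
with zeros $-\theta_j(\x)+2\pi k$. Thus $t_{n+2B}=t_n+2\pi$, and the spacings in
one period are the $\sigma_j(\x)$. By \eqref{eq:chi}, the weights $\chi(t_n)$ add
up to $1$ over each residue class of $n$ modulo $2B$. This gives
\eqref{eq:equal}.
\end{proof}

\subsection{Levels counted by eigenphases}\label{sec:phases}

This subsection is needed only for eigenvectors. By Rellich's theorem there are
analytic real functions $\vartheta_j(\lambda)$ and an analytic orthonormal basis
$\bu_j(\lambda)$ with $U(\lambda\bL)\bu_j=\rme^{\rmi\vartheta_j}\bu_j$.
Differentiate this equation and take the inner product with any $\bv$ in the same
eigenspace as $\bu_j$. The terms containing $\bu_j'$ cancel, leaving
\begin{equation}\label{eq:velocity}
  \langle\bv|L|\bu_j\rangle=\vartheta_j'\,\langle\bv|\bu_j\rangle,
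  \qquad\text{so that}\qquad
  \vartheta_j'=\langle\bu_j|L|\bu_j\rangle\in[L_{\min},L_{\max}] .
\end{equation}
The determinant in \eqref{eq:secular} is $\prod_j(1-\rme^{\rmi\vartheta_j})$. So
the levels, with multiplicity, are exactly the passages of the increasing
functions $\vartheta_j$ through $2\pi\Z$. In particular the multiplicity of a
level $\lambda$ is $\dim\ker[I-U(\lambda\bL)]$, and the number of levels in a
unit interval is bounded.

\begin{proposition}\label{prop:measure}
Let $\bL$ be linearly independent over $\Q$. As $\Lambda\to\infty$, the measures
$\mu_\Lambda=\frac{2\pi}\Lambda\sum_{0<\lambda_n\le\Lambda}\delta_{\lambda_n\bL}$
on the compact set $\Sigma$ converge weakly to the measure $\mu$ given by
\begin{equation}\label{eq:mu}
  \int_\Sigma g\,\rmd\mu
  =\int_\T\sum_{j=1}^{2B}w_j(\x)\,g\bigl(\x-\theta_j(\x)\one\bigr)\,\rmd\x .
\end{equation}
\end{proposition}

\begin{proof}
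Let $g$ be continuous on $\Sigma$, and extend it continuously to $\T$. For
$0<\epsilon<\pi$ take a continuous function $\kappa\ge0$ on the unit circle, of
mean $1$, supported in $\{\rme^{\rmi\beta}:|\beta|\le\epsilon\}$. The function
\[
  W(\x)=\tr\bigl[L\,\kappa(U(\x))\bigr]
\]
is continuous, because $\kappa$ is a uniform limit of Laurent polynomials.
Computing the trace in the basis $\bu_j$ and using \eqref{eq:velocity} gives
\[
  W(\lambda\bL)=\sum_j\kappa\bigl(\rme^{\rmi\vartheta_j(\lambda)}\bigr)\,
  \vartheta_j'(\lambda).
\]
This is a sum of non-negative bumps, one for each $n$. The $n$-th bump has
integral $2\pi$ and is supported within $\epsilon/L_{\min}$ of $\lambda_n$. Since
$g$ is uniformly continuous and the levels have bounded density,
\[
  \limsup_{\Lambda\to\infty}\left|\int_\Sigma g\,\rmd\mu_\Lambda
   -\frac1\Lambda\int_0^\Lambda(gW)(\lambda\bL)\,\rmd\lambda\right|
  \longrightarrow0\qquad\text{as }\epsilon\to0 .
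\]
By \eqref{eq:weyl} the second term tends to $\int_\T gW\,\rmd\x$ as
$\Lambda\to\infty$. In this integral replace $\x$ by $\x+\alpha\one$ and average
over $\alpha\in[0,2\pi]$. By \eqref{eq:shift},
$W(\x+\alpha\one)=\sum_jw_j(\x)\kappa(\rme^{\rmi(\theta_j(\x)+\alpha)})$, so with
$\beta=\theta_j(\x)+\alpha$ we find
\[
  \int_\T gW\,\rmd\x=\int_\T\sum_jw_j(\x)\,\frac1{2\pi}
  \int_{-\epsilon}^{\epsilon}\kappa(\rme^{\rmi\beta})\,
  g\bigl(\x+(\beta-\theta_j(\x))\one\bigr)\,\rmd\beta\,\rmd\x .
\]
As $\epsilon\to0$ this tends to \eqref{eq:mu}.
\end{proof}

Let $r$ be the largest number of distinct eigenvalues of any $U(\x)$, and let
$Z_0$ be the set of $\x$ at which there are fewer than $r$.

\begin{lemma}\label{lem:generic}
The set $Z_0$ is closed and null, and $Z_0+\R\one=Z_0$. Near a point
$\x\notin Z_0$ no eigenvalue of $U(\x)$ splits, and $w_i(\x)=w_j(\x)$ whenever
$\theta_i(\x)=\theta_j(\x)$.
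\end{lemma}

\begin{proof}
A point lies in $Z_0$ exactly when $I,U(\x),\dots,U(\x)^{r-1}$ are linearly
dependent. So $Z_0$ is the zero set of their Gram determinant, a non-zero
trigonometric polynomial. Its invariance follows from \eqref{eq:shift}. A
splitting near $\x\notin Z_0$ would produce more than $r$ distinct eigenvalues.
Finally, \eqref{eq:velocity} holds equally along the line $\x+\lambda\bL$.
Eigenvalue branches that meet at $\x$ coincide nearby and so have the same
velocity. Hence the compression of $L$ to each eigenspace of $U(\x)$ is a scalar.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Spectral statistics}\label{sec:spacings}

\begin{proof}[Proof of Theorem~\ref{thm:spacings}]
By Proposition~\ref{prop:window} and \eqref{eq:count}, the function
\[
  p_h(\bl)=\frac{\int_\T F_h(\x,\bl)\,\rmd\x}{\int_\T F_1(\x,\bl)\,\rmd\x}
\]
is continuous on $\mathcal D$. It is linear in $h$, and
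$|p_h|\le\max_{[0,2\pi]}|h|$. Since $\bL\to\ell_0\one$ implies
$\bL/\bar L\to\one$, every assertion of the theorem will follow from
\begin{equation}\label{eq:two-values}
  P_\theta[h]=p_h(\one),\qquad P_\lambda[h]=p_h(\bL/\bar L).
\end{equation}

The first identity is \eqref{eq:weyl} applied to \eqref{eq:equal}, because
$F_1(\x,\one)=2B$.

For the second we may assume $\bar L=1$, as dividing $\bL$ by $\bar L$ multiplies
each level by $\bar L$. The zeros of $f_{\lambda\bL,\bL}$ are the numbers
$\lambda_n-\lambda$. Therefore
\begin{align*}
  \int_0^{\lambda_N}F_h(\lambda\bL,\bL)\,\rmd\lambda
  &=\sum_{n\in\Z}h(\lambda_n-\lambda_{n-1})
    \int_0^{\lambda_N}\chi(\lambda_n-\lambda)\,\rmd\lambda\\
  &=2\pi\sum_{n=1}^Nh(\lambda_n-\lambda_{n-1})+\mathrm O(1).
\end{align*}
The error comes from the levels within $2\pi$ of $0$ or $\lambda_N$. Their number
is bounded, by \eqref{eq:count} and the boundedness of $F_1(\cdot,\bL)$. Now
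\eqref{eq:weyl} gives
\[
  \lim_{N\to\infty}\frac{2\pi}{\lambda_N}\sum_{n=1}^Nh(\lambda_n-\lambda_{n-1})
  =\int_\T F_h(\x,\bL)\,\rmd\x .
\]
Dividing by the same relation for $h\equiv1$ proves \eqref{eq:two-values}.
\end{proof}

\begin{remark}
The proof also covers the joint distribution of $k$ consecutive spacings, and
hence $k$-th neighbour spacings. Let $h$ depend on the $k$ spacings preceding
$t_n$, and take $R>2\pi(k+1)$ in Proposition~\ref{prop:window}.
\end{remark}

\subsection{Eigenvector statistics}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Enlarge the set $Z$ in (R) so that it contains $Z_0$. The function
$\sum_jA_j(\x)^m$ is bounded, and continuous outside $Z$. The second equality of
the theorem is therefore an instance of \eqref{eq:weyl}.

For $\x\in\Sigma$ let $\Phi(\x)$ be the arithmetic mean of $A_j(\x)^m/w_j(\x)$
over those $j$ with $\theta_j(\x)=0$. It is bounded, since $w_j\ge L_{\min}$. It
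is continuous on $\Sigma\setminus Z$, since there the basis is continuous and the
eigenvalue $1$ does not split. Moreover $\mu(\Sigma\cap Z)=0$ by \eqref{eq:mu},
because $\x-\theta_j(\x)\one\in Z$ only if $\x\in Z$.
Proposition~\ref{prop:measure} and the mapping theorem give
\[
  \frac{2\pi}\Lambda\sum_{0<\lambda_n\le\Lambda}\frac{A_n^m}{L(\lambda_n)}
  =\int_\Sigma\Phi\,\rmd\mu_\Lambda\longrightarrow\int_\Sigma\Phi\,\rmd\mu
  =\int_\T\sum_{j=1}^{2B}A_j(\x)^m\,\rmd\x .
\]
To see the last equality, let $\x\notin Z$. The bases at $\x$ and
$\x-\theta_j(\x)\one$ agree by (R), and the weights are equal within each
eigenspace by Lemma~\ref{lem:generic}. So the factors $w_j$ in \eqref{eq:mu}
cancel the denominators in $\Phi$.

Taking $g\equiv1$ in Proposition~\ref{prop:measure} gives
\[
  \frac{2\pi}\Lambda\,\#\{n:0<\lambda_n\le\Lambda\}\longrightarrow\tr L=2B\bar L .
\]
Divide the two limits and put $\Lambda=\lambda_N$. The sums then contain fewer
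than $2B$ terms with $n>N$, and the first equality of the theorem follows.
\end{proof}

\subsection{The choice of eigenbases}\label{sec:bases}

It remains to justify what was said about (R) in
Section~\ref{sec:evec-results}. If some $U(\x)$ has simple spectrum, then $r=2B$.
Outside $Z_0$ the eigenbasis is then unique up to order and phases, and locally
continuous. Every choice satisfies (R) with $Z=Z_0$.

For any $r$, the eigenprojections are locally continuous outside $Z_0$, since no
eigenvalue splits there. Projecting a fixed eigenbasis and orthonormalising gives
a continuous eigenbasis near each such point. Cover $\{x_1=0\}\setminus Z_0$ by
countably many open balls $V_1,V_2,\dots$ of this slice, each carrying such a
basis, and use the $i$-th basis on
$V_i\setminus\overline{V_1\cup\dots\cup V_{i-1}}$. These sets are open and
disjoint, and their union has full measure in the slice. Extend the bases
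constantly in the direction $\one$, and let $Z$ be the set of points not reached.
With any Borel choice on $Z$, property (R) holds.

Some convention is necessary. Take $B=1$, $S_0=I$, $A=\diag(1,-1)$ and $m=2$, so
that every non-zero vector is an eigenvector. If one uses the standard basis at
$x=0$ and the basis $(1,\pm1)/\sqrt2$ elsewhere, the first expression in
Theorem~\ref{thm:moments} equals $1$ and the other two equal $0$.

\end{document}
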